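# On permuted copies of a finite relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's classification of second order quantifiers over a finite universe, with the original invariants and bounds. The monadic part comes from subtracting a permuted copy from an $n$-place relation at most $n$ times in succession. The part on one-to-one functions comes from choosing $n-1$ maximal sets.

## Annotated Content

**§0 Introduction**

[We state the theorem, compare the proof with earlier work, and fix the definitions.]

**§1 On sets and one-to-one functions**

[Constant factors in the size bounds do not matter, and one-to-one functions express every relation with few tuples.]

**§2 Monadic analysis by repeated subtraction**

[Two elements are twins if their transposition is an automorphism. After at most $n$ subtractions some twin class fills half the universe, and its complement is the set we need.]

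**§3 One-to-one analysis by maximal sets**

[We bound the number of twin classes, counting each up to $n$ times, by $n^2\lambda_1(R)$. The theorem and its version for families follow.]

## §0 Introduction

Let $R$ be an $n$-place relation on a finite set $\mathcal U$ with $N$ elements, and let $\exists_R$ quantify over the isomorphic copies of $R$. The problem is to describe $\exists_R$ by familiar quantifiers, using formulas that depend only on $n$.

Over infinite universes, Shelah [Sh 28] showed that the first order definable quantifiers fall into four classes (see also [Bl]). He dropped the definability assumption in [Sh 171], and treated finite universes in [Sh 639]. Doron and Shelah [DoSh 801] build on the finite result and refer to [Sh 639] for its proof, which is the only earlier proof we know.

The result uses the following invariants.

- $\lambda_0'=\lambda_0'(R)$ is the least size of a set $A$ such that every permutation fixing $A$ pointwise preserves $R$.
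- $\lambda_0=\min\{\lambda_0',\lfloor N/2\rfloor\}$.
- $\lambda_1=\lambda_1(R)$ is the maximum, over $A\subseteq\mathcal U$, of the number of atomic types over $A$ realized by elements outside $A$.

We write $Q^{\rm mon}_k$ for quantification over sets of size at most $k$, and $Q^{1-1}_k$ for quantification over partial one-to-one functions with at most $k$ pairs.

**0.1 Theorem** (Shelah). *Fix $n\ge1$. For every $\mathcal U$ and $R$ as above there are an equivalence relation $E$ on $\mathcal U$ and $n$-place relations $R_0,R_1$ with*
$$|\mathrm{Dom}(R_0)|\le\lambda_0'+n,\qquad |\mathrm{Dom}(R_1)|\le n^2\lambda_1,$$
*such that the following hold, by formulas depending only on $n$.*

(a) $\exists_R\equiv_{\rm int}\{Q^{\rm mon}_{\lambda_0},\exists_{R_0}\}$.

(b) $\exists_R\equiv_{\rm int}\{Q^{\rm mon}_{\lambda_0},Q^{1-1}_{\lambda_1},\exists_{R_1},\exists_E\}$.

(c) *If $\lambda_1^n\le N$, then* $\{\exists_E,Q^{1-1}_{\lambda_1}\}\le_{\rm int}\exists_R\le_{\rm exp}\{\exists_E,Q^{1-1}_{\lambda_1^n}\}$.

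(d) *If $\lambda_1^n>N$, then the quantifier over binary relations whose domain has at most $N^{1/(2n)}$ elements is expressible by $\exists_R$.*

These are 2.2, 3.5, 3.8 and clauses $(\alpha)$–$(\gamma)$ of the introduction of [Sh 639], in the numbering of the arXiv version. The version for families is 3.5 below. Two points of wording are dealt with in 3.6. The proof assumes no earlier result.

There are three simplifications.

First, $E$ is canonical: it is the twin relation. It is defined from $R$ without auxiliary sets, and a single observation, 2.2(3), recovers $R$ in both (a) and (b). This replaces the definability argument of [Sh 639, 2.4] and the auxiliary predicates of [Sh 639, 3.4].

Second, the main difficulty in (a) is to define a large set with large complement when $R$ has little symmetry. In [Sh 639, 2.5] this is done by induction on the arity. One changes a copy of $R$ by one transposition at a time, and analyses a possible jump of $\lambda_0'$ through the sections of $R$. We instead repeat the operation $S\mapsto S\setminus\pi S$ with permutations of disjoint supports. A surviving tuple must meet every support, and it has only $n$ entries. This removes the induction on arity and the analysis of jumps, and it is the main new point.

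Third, the long proof of [Sh 639, 3.4] grows $n$ sets simultaneously, controls a sum of numbers of types, and compares two tentative extensions. We take $n-1$ inclusion-maximal sets, one after another.

Several ingredients are borrowed.

- A single subtraction $R\setminus\pi R$, with $\pi$ switching suitably independent pairs, is Shelah's [Sh 639, 2.3, 2.5]. Our 2.4 is a version of that step.
- The ideas of 1.3 and 3.3 are those of [Sh 639, 1.12, 3.3].
- The twin relation is standard. Pikhurko and Verbitsky [PV, §3] study it for another purpose, and their "many-layered base" is a close relative of our 3.2. The exchange through a third element in 3.2 appears there.
- Both [Sh 639] and [PV] use the fact that a short tuple misses one of several disjoint sets. The choice of few tests in 3.2 is the usual argument for Bondy's theorem [Bo], and is also used in [Sh 639, 3.3].

$$*\qquad*\qquad*$$

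**0.2 Convention.** We assume $N\ge2$. The set of entries of tuples of $R$ is $\mathrm{Dom}(R)$, and $R{\restriction}D=R\cap D^n$. A *copy* of $R$ is its image $\pi R$ under a permutation $\pi$ of $\mathcal U$. A *family* is a nonempty set $K$ of relations of one arity, closed under taking copies. The quantifier $\exists_K$ ranges over $K$. We write $\bar K$ for a finite list of families.

**0.3 Definition.** 1) $\exists_K\le_{\rm int}\exists_{\bar K}$ (*interpretable*) means that one first order formula defines every member of $K$ from suitable members of the families in $\bar K$ and suitable individual parameters. The formula must not depend on $\mathcal U$ or on the relation $R$ being analysed.

2) $\exists_K\le_{\rm exp}\exists_{\bar K}$ (*expressible*) means the same, except that the formula may use the quantifiers $\exists_{\bar K}$.

3) A list on the left is treated term by term, and $\equiv_{\rm int}$ means $\le_{\rm int}$ in both directions.

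By substitution, $\le_{\rm int}$ is transitive. To interpret or express $\exists_S$ it suffices to define $S$ itself, since all the parameters can be permuted. A fixed finite list of formulas $\varphi_i$, one of which works in each instance, is as good as one formula: use $\bigvee_i(u_i=v_i\wedge\varphi_i)$ with new parameters $u_i,v_i$.

## §1 On sets and one-to-one functions

**1.1 Fact.** *For a fixed positive integer $\kappa$, we have $Q^{\rm mon}_{\kappa(k+1)}\le_{\rm int}Q^{\rm mon}_k$ and $Q^{1-1}_{\kappa(k+1)}\le_{\rm int}Q^{1-1}_k$.*

*Proof.* Split the set or function into $\kappa$ pieces of size at most $k$ and at most $\kappa$ further members. Name the latter by parameters. $\square$

**1.2 Fact.** *If $X\subseteq\mathcal U$ and $|X|\le N/2$, then $Q^{\rm mon}_{|X|}\le_{\rm int}\exists_X$.*

*Proof.* A set of size at most $|X|$ is the intersection of two sets of size exactly $|X|$, obtained by adding disjoint sets of new points. $\square$

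The same argument applies to one-to-one functions, extended on disjoint sets of new points. So for $k\le N/2$ it makes no difference whether our quantifiers require size at most $k$ or, as in [Sh 639], exactly $k$.

**1.3 Claim.** *Fix $n$ and $\kappa$. If $k\le N$ and $Q^{1-1}_k\le_{\rm int}\exists_{\bar K}$, then the quantifier over $n$-place relations with at most $\kappa k$ tuples is expressible by $\exists_{\bar K}$.*

*Proof.* By taking unions we may assume $\kappa=1$. Write the relation as
$$\{(g_1(z),\dots,g_n(z)):z\in Z\},\qquad Z\subseteq\mathcal U,\quad |Z|\le k.$$
It is enough to define an arbitrary function $g:Z\to\mathcal U$.

Let $f$ be a permutation of $Z$ whose cycles are the nonempty fibres of $g$. Let $h$ be the restriction of $g$ to one point from each such fibre. Both are one-to-one and have at most $k$ pairs. For $z\in Z=\mathrm{Dom}(f)$, we have $g(z)=x$ iff $h(w)=x$ for some $w$ on the $f$-cycle of $z$.

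Now $w$ is on that cycle iff every $f$-closed set $Y$ containing $z$ contains $w$. This remains true when $Y$ ranges over any collection that includes all sets of size at most $k$. The domains of the relations defined by the formula interpreting $Q^{1-1}_k$ form such a collection. We quantify over it by quantifying over the parameters of that formula. $\square$

## §2 Monadic analysis by repeated subtraction

We prove 0.1(a). Twin classes are definable, so we look for a Boolean combination of copies of $R$ with a twin class of the right size.

**2.1 Definition.** Elements $a,b$ are *twins* for a relation $S$, written $aE_Sb$, if $a=b$ or the transposition $(a\,b)$ preserves $S$.

**2.2 Fact.** 1) *$E_S$ is an equivalence relation, first order definable from $S$. A permutation that maps each class to itself preserves $S$.*

2) *If $C$ is a largest twin class of $R$, then $\lambda_0'=N-|C|$. In particular $\lambda_0\le\lambda_0'\le2\lambda_0$.*

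3) *Let $E$ be an equivalence relation on $\mathcal U$ refining $E_R$. Suppose $D$ contains at least $\min\{n,|C|\}$ elements of each $E$-class $C$. Then $R(\bar x)$ is equivalent to*
$$\exists\bar y\,\Big[(R{\restriction}D)(\bar y)\wedge\bigwedge_i x_iEy_i\wedge\bigwedge_{i,j}(x_i=x_j\leftrightarrow y_i=y_j)\Big].$$

*Proof.* 1) Transitivity follows from $(a\,c)=(a\,b)(b\,c)(a\,b)$ for distinct $a,b,c$. Definability holds because "$v$ is the image of $u$ under $(x\,y)$" is a formula of equality. A permutation mapping each class to itself is a product of transpositions of twins.

2) All permutations fixing $A$ pointwise preserve $R$ iff $\mathcal U\setminus A$ lies in one twin class. For the last inequality, note that $\lambda_0'\le N-1\le2\lfloor N/2\rfloor$.

3) For every $\bar x$, some $\bar y\in D^n$ satisfies the last two conjuncts. Any such $\bar y$ is the image of $\bar x$ under a permutation as in 1). $\square$

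**2.3 Theorem.** $Q^{\rm mon}_{\lambda_0'}\le_{\rm int}\exists_R$.

We first describe one subtraction.

**2.4 Claim.** *Let $S$ be an $n$-place relation whose twin classes all have fewer than $N/2$ elements. Let $W\subseteq\mathcal U$ and $m\ge0$ satisfy $|W|+n(n+1)m\le N/2$. Then there is a permutation $\pi$, moving exactly $2m$ points, all outside $W$, such that $S\setminus\pi S$ has $m$ disjoint pairs of non-twins.*

*Proof.* For $i=1,\dots,nm$ we choose elements $b_i,c_i$ and a tuple $\bar a_i$ such that:

(i) $b_i,c_i$ lie outside $W$ and do not occur among the earlier $b_j,c_j,\bar a_j$;

(ii) $\bar a_i\in S$ and $(b_i\,c_i)\bar a_i\notin S$.

By (ii), $\bar a_i$ contains $b_i$ or $c_i$, so each step uses at most $n+1$ points. Thus at least $N/2$ points are always available for (i). Two of them are not twins, which gives (ii).

The tuple $\bar a_i$ meets no later pair $\{b_j,c_j\}$, and it meets at most $n-1$ earlier pairs. Colour the indices in order with $n$ colours, giving $i$ a colour different from those of the earlier pairs met by $\bar a_i$. Take a set $I$ of $m$ indices of one colour, and put $\pi=\prod_{i\in I}(b_i\,c_i)$.

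For $i\in I$ we have $\pi^{-1}\bar a_i=(b_i\,c_i)\bar a_i\notin S$. So $\bar a_i$ belongs to $S\setminus\pi S$, while $(b_i\,c_i)\bar a_i$ does not. Hence $b_i,c_i$ are not twins for $S\setminus\pi S$. $\square$

*Proof of 2.3.* Put $\kappa=2n^2(n+1)$, $m=\lfloor N/\kappa\rfloor$ and $S_0=R$. As long as $j<n$ and all twin classes of $S_j$ have fewer than $N/2$ elements, put
$$S_{j+1}=S_j\setminus\pi_jS_j.$$
Here $\pi_j$ is given by 2.4, with $W$ the set of points moved by $\pi_0,\dots,\pi_{j-1}$. The claim applies because $2jm+n(n+1)m\le n^2(n+1)m\le N/2$.

Every tuple of $S_{j+1}$ belongs to $S_j$ and contains a point moved by $\pi_j$. So if we reach $S_n$, each of its tuples meets $n$ disjoint supports, and therefore lies entirely in their union. The $N-2nm\ge N/2$ points outside that union are then twins for $S_n$.

Thus, wherever we stop, a largest twin class $C$ of the last relation $S_j$ has at least $N/2$ elements. The set $X=\mathcal U\setminus C$ is definable from at most $2^n$ copies of $R$ and one element of $C$. By 1.2,
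$$Q^{\rm mon}_{|X|}\le_{\rm int}\exists_R.$$
If $j=0$, then $|X|=\lambda_0'$. If $j>0$, then $X$ meets each of $m$ disjoint pairs, so $\lambda_0'\le N\le\kappa(|X|+1)$, and 1.1 applies. $\square$

**2.5 Conclusion.** *Clause 0.1(a) holds.*

*Proof.* Let $C$ be a largest twin class of $R$. Let $D$ consist of $\mathcal U\setminus C$ and $\min\{n,|C|\}$ elements of $C$, and put $R_0=R{\restriction}D$. As $|D|\le\lambda_0'+n$, both $Q^{\rm mon}_{\lambda_0}$ and $\exists_{R_0}$ are interpretable in $\exists_R$, by 2.3 and 1.1.

Conversely, apply 2.2(3) to the equivalence relation whose classes are $C$ and singletons. This defines $R$ from $R_0$ and the set $\mathcal U\setminus C$, which has at most $2\lambda_0$ elements. $\square$

## §3 One-to-one analysis by maximal sets

We now apply 2.2(3) to $E_R$ itself. The task is to find a suitable $D$ with at most $n^2\lambda_1$ elements.

**3.1 Definition.** 1) A *test* is a formula $R(t_1,\dots,t_n)$ in which each $t_i$ is the variable $x$ or an element of $\mathcal U$, and $x$ occurs. So a test has at most $n-1$ parameters. Two elements outside $A$ have the same atomic type over $A$ iff they agree on all tests with parameters in $A$. From now on "type" means atomic type.

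2) A set $B$ is *discrete* if its elements have pairwise distinct types over $\mathcal U\setminus B$.

Representatives of the types over $A$ realized outside $A$ form a discrete set. Hence **$\lambda_1$ is the largest size of a discrete set**. Distinct elements of a discrete set are not twins, so $\lambda_1\le\lambda_0'+1$. By 2.3 and 1.1,
$$Q^{\rm mon}_{n^2\lambda_1}\le_{\rm int}\exists_R.\tag{$\otimes$}$$

**3.2 Lemma.** *Some set $D$ with $|D|\le n^2\lambda_1$ contains at least $\min\{n,|C|\}$ elements of each twin class $C$ of $R$.*

*Proof.* Choose $B_1,\dots,B_{n-1}$ in turn, each maximal under inclusion among the discrete sets disjoint from the earlier ones.

For each $j$ choose a set $T_j$ of at most $|B_j|$ tests, with parameters outside $B_j$, that tell the elements of $B_j$ apart. To do so, keep adding a test separating two elements not yet separated; each addition increases the number of answer patterns on $B_j$. Let $A$ consist of all the $B_j$ and the parameters of all the $T_j$. Then
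$$|A|\le(n-1)\big(\lambda_1+(n-1)\lambda_1\big)=n(n-1)\lambda_1.$$
The types over $A$ divide $\mathcal U\setminus A$ into at most $\lambda_1$ parts, which we call *cells*.

$(*)_1$ *Elements $a,b$ of one cell agree on every test whose parameters include neither $a$ nor $b$.*

Suppose they disagree on such a test $\varphi$. Some parameter of $\varphi$ lies outside $A$. So at most $n-2$ lie in $A$, and some $B_j$ contains none.

The elements $a,b$ give the same answers to $T_j$, and at most one $c\in B_j$ gives these answers. One of $a,b$, say $a$, disagrees with $c$ on $\varphi$; if there is no such $c$, take either. The tests in $T_j\cup\{\varphi\}$ now tell the elements of $B_j\cup\{a\}$ apart, and their parameters lie outside this set. Since $a\notin A$, this contradicts the maximality of $B_j$.

$(*)_2$ *A cell $X$ with more than $n$ elements lies in one twin class.*

Let $u,v\in X$. By $(*)_1$, if $v$ does not occur in a tuple, then replacing $u$ by $v$ throughout that tuple preserves the truth value of $R$.

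Let $a\ne b$ be in $X$, and let $\bar d$ be an $n$-tuple. If $\bar d$ contains at most one of $a,b$, then at most one such replacement turns it into $(a\,b)\bar d$. Otherwise take $c\in X$ outside $\bar d$, and replace $a$ by $c$, then $b$ by $a$, then $c$ by $b$. This proves $(*)_2$.

Let $D$ consist of $A$ and $\min\{n,|X|\}$ elements of each cell $X$. Then $|D|\le n(n-1)\lambda_1+n\lambda_1=n^2\lambda_1$. A twin class not contained in $D$ meets a cell with more than $n$ elements. By $(*)_2$ it includes that cell, and so it contains $n$ elements of $D$. $\square$

**3.3 Claim.** $Q^{1-1}_{\lambda_1}\le_{\rm int}\exists_R$.

*Proof.* By 1.1 it suffices to define a one-to-one function $h$ with at most $\lfloor\lambda_1/2\rfloor$ pairs. Passing to a copy of $R$, we may assume that a discrete set $B$ of size $\lambda_1$ includes the domain $P$ and the range of $h$. Extend $h$ to a permutation $\pi$ fixing $\mathcal U\setminus B$ pointwise.

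For $x,y\in B$, the type of $y$ over $\mathcal U\setminus B$ in $\pi R$ is the type of $\pi^{-1}y$ over that set in $R$. As $B$ is discrete, it equals the type of $x$ in $R$ iff $y=\pi x$. This equality of types is a first order condition on $x,y$ in terms of $R$, $\pi R$ and $B$. Adding the conditions $x\in P$ and $y\in B$ defines $h$. The sets $P$ and $B$ are supplied by $(\otimes)$. $\square$

**3.4 Conclusion.** *Clauses 0.1(b), (c) and (d) hold.*

*Proof.* Put $E=E_R$ and $R_1=R{\restriction}D$, with $D$ from 3.2.

(b) The four quantifiers on the right are interpretable in $\exists_R$ by 2.3, 3.3, $(\otimes)$ and 2.2(1) respectively. Conversely, 2.2(3) defines $R$ from $R_1$ and $E$ alone.

(c) The first inequality is part of (b). The relation $R_1$ has at most $n^{2n}\lambda_1^n$ tuples. Express it by 1.3 with $k=\lambda_1^n$, and substitute the resulting formula in 2.2(3).

(d) Such a binary relation has at most $N^{1/n}<\lambda_1$ pairs. Apply 3.3 and 1.3 with $k=\lambda_1$. $\square$

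This completes the proof of Theorem 0.1.

**3.5 Conclusion.** *Let $K$ be a family of $n$-place relations, and let $\lambda_0',\lambda_0,\lambda_1$ be the maxima of the respective invariants over $K$. Then 0.1 holds for $\exists_K$, with $R_0,R_1$ replaced by families obeying the same bounds on domains, and $E$ replaced by a family of equivalence relations.*

*Proof.* Take all copies of the relations $R_0,R_1,E_R$ for $R\in K$. The formulas above are the same for every $R$. To interpret $Q^{\rm mon}_{\lambda_0}$ or $Q^{1-1}_{\lambda_1}$, use a member of $K$ attaining the relevant maximum. $\square$

The invariants of a family in [Sh 639] are these maxima plus one, which is immaterial by 1.1.

**3.6 Discussion.** The following remarks compare our wording with that of [Sh 639]. They are not used in the proof.

1) *Individual parameters.* The definition of interpretability in [Sh 639] does not display them, but its proofs use them (see 2.4 there). They cannot be avoided when every permutation preserves $R$, since then $\lambda_1=1$ and no singleton is definable.

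For any other $R$ they can be eliminated once $N>n^2+n$. Take non-twins $a,b$ and put $S=R\setminus(a\,b)R$, which is nonempty. Call a set a *cover* if it meets every tuple of $S$; thus $\{a,b\}$ is a cover. The union $X$ of the minimal covers of size at most two is nonempty and is definable from $S$ without parameters.

Fix a tuple of $S$. Each of these covers contains an entry $u$ of that tuple. If it has a second element, then $\{u\}$ is not a cover, and the second element lies in a tuple of $S$ avoiding $u$, which we fix once for each $u$. Hence $0<|X|\le n+n^2<N$, and every singleton is the difference of two copies of $X$. In the converse interpretations, singletons are supplied by the quantifiers over sets or functions.

2) *Clause (d).* In clause $(\gamma)$ of [Sh 639], and in [DoSh 801, Theorem 1.2], this statement is worded with "interpretable". The argument given for it [Sh 639, 3.7, 3.8] yields expressibility, and the first order reading is false.

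To see this, we use Gaifman's locality theorem [Ga]. It implies that, in a given relational structure, the truth of a first order formula $\varphi(x,y)$ depends only on the isomorphism type of the $r$-neighbourhood of $(x,y)$, where $r$ depends only on $\varphi$.

Let $R$ be a perfect matching on $N>4$ points. Then $\lambda_1\ge N/2$, so $\lambda_1^2>N$. A fixed number of copies of $R$ and named points form a structure of bounded degree. Every sufficiently large subset therefore contains points $a,b$ at distance greater than $2r+1$ with isomorphic pointed $r$-neighbourhoods. Then $\varphi(a,b)\leftrightarrow\varphi(b,a)$, so $\varphi$ does not linearly order that subset.
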